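\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\pes}{\textsc{pes}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\lc}{\mathcal{L}}
\newcommand{\loc}{\mathcal{L}_{\mathit{loc}}}
\newcommand{\hhp}{\sim_{\mathit{hhp}}}
\newcommand{\true}{\mathsf{T}}
\newcommand{\ex}[1]{\langle #1\rangle}
\newcommand{\sel}[1]{{\downarrow_{#1}}}
\newcommand{\fv}{\mathit{fv}}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\cause}[1]{\lceil #1\rceil}
\newcommand{\bind}{(\vec{u},\overline{\vec{y}}<a\,z)}

\title{A Logic for True Concurrency beyond Image Finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Baldan and Crafa proved that two image finite prime event structures are
hereditary history preserving bisimilar exactly when they satisfy the same
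formulae of their logic $\lc$. We determine the weakest hypothesis on an event
structure under which this holds against \emph{all} other event structures.
It suffices that every run has, up to bisimilarity, finitely many successors
with each label, as happens for replicated processes. For a local fragment of
$\lc$ this condition is also necessary. For the full logic we give a necessary
and sufficient condition in terms of isolated types, and we show that it is
$\mathbf{\Pi}^1_1$-complete. With no hypothesis the characterisation fails, even
in the presence of fixpoints. Finally, the local fragment expresses exactly the
bisimulation invariant first-order properties of asynchronous transition
systems, both in general and in the finite.
\end{abstract}

\section{Introduction}

A behavioural equivalence for concurrent systems usually has two descriptions,
one by bisimulations and one by a modal logic. In the interleaving setting they
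are linked by the theorem of Hennessy and Milner~\cite{HM}. In the true
concurrent setting the finest equivalence of the spectrum in~\cite{GG} is
hereditary history preserving (hhp-)bisimilarity~\cite{Bed}. Baldan and
Crafa~\cite{BC} introduced a logic $\lc$, whose formulae bind future events to
variables and execute them, and proved that
\begin{equation}\label{eq:BC}
  \E\hhp\F \quad\mbox{iff}\quad \E\equiv_{\lc}\F
\end{equation}
whenever $\E$ and $\F$ are both image finite prime event structures ({\pes}s).

Logics for hhp-bisimilarity are also available with fewer operators~\cite{BC2},
with backward modalities~\cite{NC,PU}, for configuration
structures~\cite{PU,BGPS} and for higher dimensional automata~\cite{ZGZ}. These
works vary the modalities or the models. To our knowledge, it has not been
determined which finiteness hypothesis~(\ref{eq:BC}) actually needs. The
question matters already for replication: infinitely many parallel copies of
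one action are not hhp-bisimilar to any image finite {\pes}.

Say that $\E$ is \emph{determined} by a logic if every {\pes} with the same
theory, image finite or not, is hhp-bisimilar to $\E$. Thus $\E$ is determined
by $\lc$ precisely when~(\ref{eq:BC}) holds for all $\F$. We consider $\lc$
together with a \emph{local} fragment $\loc$, in which a newly bound event must
extend a run that has already been named. Our results are as follows.

\begin{enumerate}
\item A {\pes} is determined by $\lc$ if and only if its \emph{core}, a
  coinductively defined set of types of runs, consists of isolated types
  (Theorem~\ref{th:core}).
\item A {\pes} is determined by $\loc$ if and only if it is \emph{essentially
  image finite}: up to bisimilarity, every run has finitely many successors
  with each label (Theorem~\ref{th:main}). So~(\ref{eq:BC}) holds with a weaker
  hypothesis on $\E$, no hypothesis on $\F$, and a smaller logic. We also find
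  exactly when one local formula is enough (Corollary~\ref{co:char}).
\item Without any hypothesis~(\ref{eq:BC}) is false, for $\lc$ and for its
  fixpoint extension. The condition in item~1 is $\mathbf{\Pi}^1_1$-complete,
  so no Borel condition can replace it (Theorem~\ref{th:limits}).
\item On asynchronous transition systems, $\loc$ expresses exactly the
  hhp-invariant first-order properties. The same holds on finite systems
  (Theorem~\ref{th:vb}).
\end{enumerate}

The closest precedent for items~1 and~2 is a theorem of
Ko{\l}odziejski~\cite{Kol}: a complete modal theory has a unique model up to
bisimulation iff it has an image finite model. Read literally, this statement
fails for {\pes}s (Example~\ref{ex:rep}). As in the interleaving case, the
sufficiency of our conditions is a short back-and-forth argument. The work lies
in necessity, where the models to be built must be event structures and where
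$\lc$ is not compact. Item~4 is an analogue of the theorems of van
Benthem~\cite{vB} and Rosen~\cite{Ros}. We obtain it by a reduction to the
corresponding theorems for the guarded fragment~\cite{ANB,Otto}.

Section~\ref{se:back} fixes the notation and Section~\ref{se:local} introduces
the local fragment. Items~1 and~2 are proved in Section~\ref{se:char}, item~3 in
Section~\ref{se:limits} and item~4 in Section~\ref{se:vb}.
Section~\ref{se:concl} discusses related work and what remains open.

\section{Background}\label{se:back}

We recall event structures, hhp-bisimilarity and the logic of~\cite{BC}. The set
$\Lambda$ of labels is non-empty and countable, and $[n]=\{1,\dots,n\}$.

\subsection{Event structures}

\begin{definition}[prime event structure]
A {\pes} $\E=\langle E,\le,\#,\lambda\rangle$ consists of a countable set $E$ of
events, a labelling $\lambda:E\to\Lambda$, a partial order $\le$ in which every
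set $\cause{e}=\{d\mid d\le e\}$ is finite, and an irreflexive symmetric
relation $\#$ such that $d\mathrel{\#}e\le e'$ implies $d\mathrel{\#}e'$.
\end{definition}

Events not related by $\#$ are \emph{consistent}, and consistent incomparable
events are \emph{concurrent}. A \emph{configuration} is a finite, downward
closed set of pairwise consistent events. We write $C\xrightarrow{e}C'$ if $C$
and $C'=C\cup\{e\}$ are configurations and $e\notin C$. A {\pes} is \emph{image
finite} if each configuration has finitely many such transitions with each
label. This is never assumed unless stated.

A \emph{run} is a sequence $r=e_1\dots e_n$ of distinct events, every prefix of
which enumerates a configuration. It is a \emph{$w$-run} if its sequence of
labels is $w$. Its \emph{shape} consists of $w$ and of the order on $[n]$ given
by $i\preceq j$ iff $e_i\le e_j$.

A \emph{selection} is a possibly empty sequence $\sigma=i_1\dots i_m$ of
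distinct elements of $[n]$. We put $r_\sigma=e_{i_1}\dots e_{i_m}$, and use the
same notation for other sequences. We call $\sigma$ \emph{admissible} for a
shape if all its prefixes are downward closed under $\preceq$. Thus $r_\sigma$
is a run iff $\sigma$ is admissible for the shape of $r$. Conversely,
$i\preceq j$ iff every admissible selection containing $j$ contains $i$.

\subsection{Hereditary history preserving bisimilarity}

An \emph{hhp-bisimulation} between $\E$ and $\F$ is a set of isomorphisms of
labelled posets $f:C\to D$ between their configurations. It must contain the
empty map and be closed under restriction to subconfigurations. Moreover, every
transition $C\xrightarrow{e}C'$ must be matched by some $D\xrightarrow{e'}D'$
with $f[e\mapsto e']$ in the set, and conversely. We write $\E\hhp\F$ if there
is one. We work with the following reformulation, in the style
of~\cite{NC,JNS}.

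\begin{definition}[run bisimulation]\label{de:runbis}
A \emph{run bisimulation} is a relation $Z$ between the runs of $\E$ and of $\F$
which relates the empty runs and such that, whenever $(r,r')\in Z$,
\begin{enumerate}
\item $r$ and $r'$ have the same shape;
\item $(r_\sigma,r'_\sigma)\in Z$ for every admissible $\sigma$;
\item for every run $re$ there is a run $r'e'$ with $(re,r'e')\in Z$, and
  conversely.
\end{enumerate}
We write $r\sim r'$ if some run bisimulation contains $(r,r')$.
\end{definition}

An hhp-bisimulation yields a run bisimulation, made of the pairs $(r,f(r))$
where $r$ enumerates the domain of $f$. A run bisimulation yields an
hhp-bisimulation, made of the maps $e_i\mapsto e'_i$. Hence $\E\hhp\F$ iff there
is a run bisimulation between them, and in that case every run of either is
$\sim$-related to a run of the other.

\subsection{The logic}

The formulae of $\lc$ are
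\[
 \varphi::=\true\mid\varphi\wedge\varphi\mid\neg\varphi\mid
 \bind\,\varphi\mid\ex{z}\varphi ,
\]
where $\vec u,\vec y$ are tuples of variables and the fourth operator binds $z$
in $\varphi$. It is written $(a\,z)$ when both tuples are empty. A formula
$\varphi$ is evaluated at a \emph{legal pair} $(C,\eta)$: a configuration and an
assignment of events to the free variables such that $C\cup\eta(\fv(\varphi))$
is consistent. On legal pairs the Boolean connectives are classical, and
\begin{itemize}
\item $\bind\,\varphi$ holds at $(C,\eta)$ iff $\varphi$ holds at
  $(C,\eta[z\mapsto e])$ for some $a$-labelled event $e\notin C$ which is
  consistent with $C\cup\eta(\fv(\varphi)\setminus\{z\})$, strictly above all of
  $\eta(\vec u)$ and concurrent with all of $\eta(\vec y)$;
\item $\ex z\varphi$ holds at $(C,\eta)$ iff $C\xrightarrow{\eta(z)}C'$ and
  $\varphi$ holds at $(C',\eta)$.
\end{itemize}
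Closed formulae are evaluated at the empty configuration. For a logic $\K$ we
write $\E\equiv_\K\F$ when $\E$ and $\F$ satisfy the same closed formulae of
$\K$. If $\rho$ is a capture avoiding renaming of variables, not necessarily
injective, then $\varphi\rho$ holds at $(C,\eta)$ iff $\varphi$ holds at
$(C,\eta\circ\rho)$.

The logic $\mu\lc$ of~\cite{BC} adds propositions $X(\vec y)$, denoting sets of
legal pairs, and least fixpoints over them. It appears only in
Theorem~\ref{th:limits}.

\section{A local fragment of the logic}\label{se:local}

Fix variables $x_1,x_2,\dots$ and let $\lc(n)$ be the set of formulae with free
variables among $x_1,\dots,x_n$. For a run $r=e_1\dots e_n$ and
$\varphi\in\lc(n)$, write $r\models\varphi$ if $\varphi$ holds at the
\emph{empty} configuration under $x_i\mapsto e_i$. This pair is always legal.
For a selection $\sigma=i_1\dots i_m$ let
$\ex{x_\sigma}=\ex{x_{i_1}}\cdots\ex{x_{i_m}}$. Two derived operators produce
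formulae of $\lc(n)$:
\begin{align*}
 \sel\sigma\varphi&=\ex{x_\sigma}\true\wedge
     \varphi[x_{i_1}/x_1,\dots,x_{i_m}/x_m] &&\mbox{for }\varphi\in\lc(m),\\
 \Diamond_a\varphi&=(a\,x_{n+1})\,
     (\ex{x_1}\cdots\ex{x_{n+1}}\true\wedge\varphi)
     &&\mbox{for }\varphi\in\lc(n+1).
\end{align*}
The value of $n$ will be clear from the context. By the semantics,
\begin{equation}\label{eq:sem}
\begin{array}{lcl}
 r\models\sel\sigma\varphi&\ \mbox{ iff }\ &
    \sigma\mbox{ is admissible for $r$ and }r_\sigma\models\varphi,\\[1mm]
 r\models\Diamond_a\varphi&\ \mbox{ iff }\ &
    re\models\varphi\mbox{ for some run $re$ with }\lambda(e)=a.
\end{array}
\end{equation}

\begin{definition}[local formulae]
The sets $\loc(n)\subseteq\lc(n)$ of \emph{local} formulae are generated from
$\true$ by the \emph{local operators} $\neg$, $\wedge$, $\sel\sigma$ and
$\Diamond_a$. The closed formulae of $\loc$ are those of $\loc(0)$.
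\end{definition}

For a word $v$ we write $\Diamond_v$ for the corresponding sequence of diamonds
and $\Box_v$ for its dual. The condition $i\preceq j$ is expressed by a local
formula, namely the conjunction of all $\neg\sel\sigma\true$ where $\sigma$
contains $j$ but not $i$.

The binder of $\lc$ can reach events arbitrarily far away. We show next that it
amounts to a countable disjunction of local searches.

\begin{definition}[demands and instances]
Let $w$ be a word of length $n$. A \emph{demand} is a formula of $\lc(n)$ of the
form $\delta=\ex{x_\sigma}\bind\,\psi$, where we may assume that $z$ is none of
the $x_i$. Let $V=\{i\mid x_i\in\fv(\delta)\}$. Take a selection $\tau$
containing $V$, a word $v$, and a position $j$ at which $w_\tau v$ has the
letter $a$. For $i\in V$ let $i'$ be the position of $i$ in $\tau$, and let
$\rho$ send $x_i$ to $x_{i'}$ and $z$ to $x_j$. Then
\[
  \sel\tau\Diamond_v\big(\beta\wedge(\ex{x_\sigma}\psi)\rho\big)
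\]
is a \emph{$w$-instance} of $\delta$. Here $\beta$ is a local formula saying
that $i'\neq j$ for $i$ in $\sigma$, that $i'\prec j$ for $x_i$ in $\vec u$, and
that $i'$ and $j$ are incomparable for $x_i$ in $\vec y$.
\end{definition}

\begin{lemma}[unfolding a demand]\label{le:unfold}
A $w$-run satisfies a demand iff it satisfies one of its $w$-instances.
\end{lemma}

\begin{proof}
Let $r=e_1\dots e_n$ satisfy $\delta$, with witness $e$ for the binder. Every
$e_i$ with $i\in V$ is executed by $\sigma$, or named by a free variable of
$\psi$, or below $e$, or concurrent with $e$. In each case it is consistent with
$e$. Put $D=\bigcup_{i\in V}\cause{e_i}$. As conflict is inherited,
$D\cup\cause e$ is a configuration. Let $\tau$ list the positions of $D$ in
increasing order, and extend $r_\tau$ to a run enumerating $D\cup\cause e$. Let
$v$ be the added word and $j$ the position of $e$. This instance holds at $r$.

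Conversely, let an instance hold through a run $r'$ extending $r_\tau$. The
$j$-th event of $r'$ is labelled $a$ and is consistent with all $e_i$, $i\in V$,
because these occur in $r'$. The two conjuncts say that $r_\sigma$ can be
executed and that this event meets the remaining requirements of the binder.
\qed
\end{proof}

\begin{lemma}[induction principle]\label{le:ind}
Let sets $P_w\subseteq\lc(|w|)$, for $w\in\Lambda^*$, satisfy the following.
\begin{enumerate}
\item[(a)] Each $P_w$ contains $\true$, is closed under $\neg$ and $\wedge$,
  contains $\sel\sigma\varphi$ for $\varphi\in P_{w_\sigma}$, and contains
  $\Diamond_a\varphi$ for $\varphi\in P_{wa}$.
\item[(b)] Each $P_w$ is closed under equivalence on the $w$-runs of all
  {\pes}s.
\item[(c)] Each $P_w$ contains every demand whose $w$-instances are all in
  $P_w$.
\end{enumerate}
Then $P_w=\lc(|w|)$ for all $w$. Condition (a) alone gives
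$\loc(|w|)\subseteq P_w$.
\end{lemma}

\begin{proof}
The last claim is immediate. For the first, we show that
$\ex{x_\sigma}\varphi\in P_w$ for all $w$, $\sigma$ and $\varphi\in\lc(|w|)$, by
induction on the number of operators in $\varphi$.

The formula $\ex{x_\sigma}\true$ is equivalent to $\sel\sigma\true$. The formula
$\ex{x_\sigma}\neg\psi$ is equivalent to
$\sel\sigma\true\wedge\neg\ex{x_\sigma}\psi$, and $\ex{x_\sigma}$ distributes
over conjunction. The formula $\ex{x_\sigma}\ex{x_i}\psi$ is false if $i$ occurs
in $\sigma$, and otherwise it is $\ex{x_{\sigma i}}\psi$. If $\varphi$ starts
with a binder with body $\psi$, then $\ex{x_\sigma}\varphi$ is a demand. Each
instance is built by local operators from a local formula and a formula
$\ex{x_{\sigma'}}(\psi\rho)$, and $\psi\rho$ has fewer operators than $\varphi$.
So (a) and (c) apply. \qed
\end{proof}

In particular we recover, for runs, the half of~(\ref{eq:BC}) whose proof
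in~\cite{BC} does not use image finiteness.

\begin{lemma}[invariance]\label{le:inv}
If $r\sim r'$, then $r$ and $r'$ satisfy the same formulae of $\lc$.
\end{lemma}

\begin{proof}
Let $P_w$ be the set of formulae on which all $\sim$-related $w$-runs agree.
Condition (a) follows from~(\ref{eq:sem}), (b) is trivial, and (c) follows from
Lemma~\ref{le:unfold}. \qed
\end{proof}

\section{An exact logical characterisation of hhp-bisimilarity}\label{se:char}

In this section $\K$ is either $\lc$ or $\loc$, and $\E$ is a fixed {\pes}.

\begin{definition}[determined {\pes}]
$\E$ is \emph{$\K$-determined} if $\E\equiv_\K\F$ implies $\E\hhp\F$ for every
{\pes} $\F$.
\end{definition}

\subsection{Types and the core}

A \emph{$w$-type} of $\E$ is a set $p\subseteq\K(|w|)$ which contains $\varphi$
or $\neg\varphi$ for each $\varphi\in\K(|w|)$, and each finite subset of which
is satisfied by a $w$-run of $\E$. Types over different words are regarded as
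distinct. Types respect the Boolean connectives and are closed under every
implication that holds on all $w$-runs of $\E$. We use this without further
mention.

The $w$-types form a Stone space $S_w$. It is compact and Hausdorff, with a
countable basis of clopen sets $[\varphi]=\{p\mid\varphi\in p\}$. A type $p$ is
\emph{isolated} if $\{p\}=[\chi]$ for some $\chi$. For the empty word,
$S_\varepsilon$ has one point, the theory of $\E$.

For a $w$-run $r$ let $\tp(r)=\{\varphi\in\K(|w|)\mid r\models\varphi\}$. The
types of the $w$-runs of $\E$ are dense in $S_w$. If $r$ is a $w$-run of some
$\F\equiv_\K\E$, then also $\tp(r)\in S_w$: from $r\models\varphi$ we get that
$\F$, and hence $\E$, satisfies $\Diamond_w\varphi$.

A type $p\in S_w$ agrees with some $w$-run on the finitely many formulae
$\sel\sigma\true$, so it has a well-defined shape. For admissible $\sigma$ put
$p|\sigma=\{\varphi\mid\sel\sigma\varphi\in p\}\in S_{w_\sigma}$. Selections act
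on shapes and compose for types as they do for runs, since these laws are
equivalences valid on all runs. For $|w|=n$, let $\pi:S_{wa}\to S_w$ be the map
$q\mapsto q|1\dots n$. We say that $q$ \emph{extends} $\pi(q)$.

\begin{lemma}[selections are open maps]\label{le:open}
We have $\pi([\varphi])=[\Diamond_a\varphi]$. For every selection $\sigma$, the
map $\pi_\sigma:p\mapsto p|\sigma$ from $[\sel\sigma\true]\subseteq S_w$ to
$S_{w_\sigma}$ is continuous and open.
\end{lemma}

\begin{proof}
On $wa$-runs $\varphi$ implies $\sel{1\dots n}\Diamond_a\varphi$, which gives
one inclusion. If $\Diamond_a\varphi\in p$, then every finite subset of
$\{\varphi\}\cup\{\sel{1\dots n}\psi\mid\psi\in p\}$ is satisfied by a $wa$-run
of $\E$. Any type containing this set extends $p$. This gives the other
inclusion, and shows that $\pi$ is open.

Continuity follows from $\pi_\sigma^{-1}([\varphi])=[\sel\sigma\varphi]$. Let
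$\theta$ be the permutation that lists $\sigma$ and then the other positions in
increasing order. It is admissible iff $\sigma$ is. The map $\pi_\theta$ is a
homeomorphism onto the clopen set $[\sel{\theta^{-1}}\true]$, with inverse
$\pi_{\theta^{-1}}$. As $\pi_\sigma$ is $\pi_\theta$ followed by maps of the
form $\pi$, it is open. \qed
\end{proof}

\begin{definition}[coherent sets, core]
A non-empty set $G$ of types of $\E$ is \emph{coherent} if, for all $w$ and all
$p\in G\cap S_w$:
\begin{enumerate}
\item[(C1)] $p|\sigma\in G$ for every admissible $\sigma$;
\item[(C2)] if $\Diamond_a\varphi\in p$, then some $q\in G\cap S_{wa}$ extends
  $p$ and contains $\varphi$;
\item[(C3)] in case $\K=\lc$, every demand in $p$ has a $w$-instance in $p$.
\end{enumerate}
The \emph{$\K$-core} of $\E$ is the union of all coherent sets.
\end{definition}

By~(\ref{eq:sem}) and Lemma~\ref{le:unfold}, the types of the runs of any
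$\F\equiv_\K\E$ form a coherent set. Unions of coherent sets are coherent, so
the core is the largest one.

\subsection{Realising and omitting types}

We first show that every type in the core occurs in some event structure.

\begin{proposition}[realisation]\label{pr:real}
Let $G$ be coherent and $p_0\in G$. There is a {\pes} $\F\equiv_\K\E$ in which
all runs have their type in $G$ and some run has type $p_0$.
\end{proposition}

\begin{proof}
A \emph{typing} of a {\pes} is a map $t$ from its runs to $G$ such that $t(r)$
has the shape of $r$, and $t(r_\sigma)=t(r)|\sigma$ for admissible $\sigma$. The
empty {\pes} has a typing, by (C1).

Suppose we have a finite typed {\pes}, a run $r=e_1\dots e_n$, and a type
$q\in G$ extending $t(r)$. Add a fresh event $e$, labelled by the last letter of
the word of $q$. Its strict causes are the $e_i$ with $i\prec n+1$ in the shape
of $q$. It is in conflict with exactly the old events outside $r$. Since $r$ is
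downward closed and consistent, conflict is still inherited. The run $re$ has
the shape of $q$, and the new runs are exactly the $(re)_\sigma$ with $\sigma$
admissible and containing $n+1$. Put $t((re)_\sigma)=q|\sigma$. For admissible
$\sigma$ not containing $n+1$ this equation already holds, as $q$ extends
$t(r)$. So $t$ is again a typing.

Start from the empty {\pes} and use this step to create a run typed $p_0$; the
types of its prefixes are in $G$ by (C1). Then treat, in a fair order, all pairs
$(r,\Diamond_a\varphi)$ where $r$ is a run created so far and
$\Diamond_a\varphi\in t(r)$. For each pair use (C2) to add an $a$-labelled event
$e$ with $\varphi\in t(re)$. No step changes the causes of old events or the
relations among them. Hence the union $\F$ of the stages is a {\pes} with a
typing $t$.

Let $P_w$ be the set of $\varphi\in\K(|w|)$ such that, for all $w$-runs $r$ of
$\F$, we have $r\models\varphi$ iff $\varphi\in t(r)$. We check the conditions
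of Lemma~\ref{le:ind}. In (a) the Boolean cases are clear, and the case of
$\sel\sigma$ holds because $t$ is a typing. Let $\varphi\in P_{wa}$. If a
$wa$-run $re$ satisfies $\varphi$, then $\varphi\in t(re)$, so
$\Diamond_a\varphi\in t(r)$ by Lemma~\ref{le:open}. The converse holds by
construction. This suffices for $\K=\loc$.

For $\K=\lc$, condition (b) is clear. By (C3) and Lemma~\ref{le:unfold}, a
demand is in $t(r)$ iff one of its instances is. By Lemma~\ref{le:unfold} it
holds at $r$ iff one of its instances does. This gives (c).

Hence $t(r)=\tp(r)$ for all $r$. For the empty run this says that
$\F\equiv_\K\E$. \qed
\end{proof}

Removing a type from a coherent set forces the removal of all types that select
it, and these may be needed as witnesses elsewhere. A category argument shows
that, for a non-isolated type, this process never removes the type of the empty
run.

\begin{proposition}[omission]\label{pr:omit}
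If a type $p_0$ is not isolated, some coherent set does not contain it.
\end{proposition}

\begin{proof}
Let $\mathcal N$ be the least family of subsets of the spaces $S_w$ such that:
\begin{enumerate}
\item $\{p_0\}\in\mathcal N$;
\item if $\K=\lc$, then for every $w$ and every demand $\delta\in\lc(|w|)$ the
  set of $w$-types containing $\delta$ but none of its $w$-instances is in
  $\mathcal N$;
\item if $N\in\mathcal N$ and $N\subseteq S_{w_\sigma}$, then
  $\pi_\sigma^{-1}(N)\subseteq S_w$ is in $\mathcal N$;
\item if $N\in\mathcal N$, $N\subseteq S_{wa}$ and $\varphi\in\K(|wa|)$, then
  $N^\varphi=[\Diamond_a\varphi]\setminus\pi([\varphi]\setminus N)\subseteq S_w$
  is in $\mathcal N$.
\end{enumerate}
The family is countable. We claim that its members are closed and nowhere dense.
For~1 this is the hypothesis. A set as in~2 is closed, and by
Lemma~\ref{le:unfold} it misses the dense set of types of runs of $\E$. Rule~3
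preserves the property because $\pi_\sigma$ is continuous and open, with clopen
domain. In~4, $N^\varphi$ is closed because $\pi$ is open. If it contained a
non-empty open set $O$, then by Lemma~\ref{le:open} the set
$\pi^{-1}(O)\cap[\varphi]$ would be a non-empty open subset of $N$. This proves
the claim.

Let $G$ be the set of types lying in no member of $\mathcal N$. It omits $p_0$.
It contains the point of $S_\varepsilon$, since a nowhere dense subset of a
one-point space is empty. Rules~3 and~2 give (C1) and (C3).

For (C2), let $p\in G$ and $\Diamond_a\varphi\in p$. The space
$X=\pi^{-1}(p)\cap[\varphi]$ is compact, and it is non-empty by
Lemma~\ref{le:open}. Take $N\in\mathcal N$ with $N\subseteq S_{wa}$. If $[\psi]$
meets $X$, then $\Diamond_a(\varphi\wedge\psi)\in p$. As
$p\notin N^{\varphi\wedge\psi}$, the set $X\cap[\psi]$ has a point outside $N$.
Thus $N\cap X$ is nowhere dense in $X$. By the Baire category theorem some
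$q\in X$ avoids all such $N$, and so $q\in G$. \qed
\end{proof}

\subsection{The characterisation}

\begin{proposition}[isolated types]\label{pr:iso}
Let $\F\equiv_\K\E$. If all runs of $\E$ and of $\F$ have isolated types, then
equality of types is a run bisimulation between $\E$ and $\F$.
\end{proposition}

\begin{proof}
The empty runs have the same type. The type of a run determines its shape and
the types of its admissible selections. Let $\tp(r)=\tp(r')$, let $re$ be a run
with $\lambda(e)=a$, and let $\chi$ isolate $\tp(re)$. Then
$r\models\Diamond_a\chi$, so some run $r'e'$ with $\lambda(e')=a$ satisfies
$\chi$. Its type is $\tp(re)$. The converse is symmetric. \qed
\end{proof}

The three propositions together identify the {\pes}s for which~(\ref{eq:BC})
holds against every $\F$.

\begin{theorem}[determined event structures]\label{th:core}
Let $\K$ be $\lc$ or $\loc$. A {\pes} is $\K$-determined iff every type in its
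$\K$-core is isolated.
\end{theorem}

\begin{proof}
If $\F\equiv_\K\E$, the types of the runs of $\E$ and $\F$ lie in the core of
$\E$. So the condition is sufficient by Proposition~\ref{pr:iso}.

Suppose the core contains a non-isolated type $p$. By Proposition~\ref{pr:real},
some $\F_1\equiv_\K\E$ has a run of type $p$. By Propositions~\ref{pr:omit}
and~\ref{pr:real}, some $\F_2\equiv_\K\E$ has none. By Lemma~\ref{le:inv},
$\F_1$ and $\F_2$ are not hhp-bisimilar, so one of them is not hhp-bisimilar to
$\E$. \qed
\end{proof}

For the local fragment the condition has a purely behavioural form.

\begin{definition}[essential image finiteness]
A {\pes} is \emph{essentially image finite} if, for every run $r$ and label $a$,
the runs $re$ with $\lambda(e)=a$ fall into finitely many $\sim$-classes.
\end{definition}

Equivalently, for every word $w$ the $w$-runs fall into finitely many
$\sim$-classes. This follows by induction on $w$, using clause~3 of
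Definition~\ref{de:runbis}.

\begin{theorem}[hhp-bisimilarity]\label{th:main}
A {\pes} $\E$ is $\loc$-determined iff it is essentially image finite. In that
case, for every {\pes} $\F$,
\[
 \E\hhp\F\quad\mbox{iff}\quad\E\equiv_{\lc}\F
 \quad\mbox{iff}\quad\E\equiv_{\loc}\F .
\]
\end{theorem}

\begin{proof}
Let $\K=\loc$. By Lemma~\ref{le:open} the set of all types is coherent. By
Theorem~\ref{th:core}, $\E$ is $\loc$-determined iff every $S_w$ is discrete.
By compactness this means that every $S_w$ is finite.

If every $S_w$ is finite, then Proposition~\ref{pr:iso} with $\F=\E$ shows that
the $w$-runs fall into finitely many $\sim$-classes. Conversely, if they do, then
by Lemma~\ref{le:inv} they have finitely many types. These are dense in the
Hausdorff space $S_w$, so $S_w$ is finite. The displayed equivalences follow
from Lemma~\ref{le:inv} and $\loc\subseteq\lc$. \qed
\end{proof}

\begin{example}[replication]\label{ex:rep}
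Let $\E$ be non-empty and image finite, and let $!\E$ consist of countably many
mutually concurrent copies of $\E$. Permuting the copies is an automorphism. So
every $w$-run is $\sim$-related to one that uses only the first $|w|$ copies,
and there are finitely many of those. Hence Theorem~\ref{th:main} applies to
$!\E$. On the other hand, $!\E$ has arbitrarily many concurrent minimal events
with the same label. So does every {\pes} hhp-bisimilar to it, and none of them
is image finite.
\end{example}

\paragraph{Remark.}
Suppose that $\Lambda$ is finite and that the sets $\cause e$ of $\E$ have
bounded size. The proof of Lemma~\ref{le:unfold} then shows that on $\E$ each
demand is equivalent to a finite disjunction of instances. So all $\lc$-types
satisfy (C3), and the proof of Theorem~\ref{th:main} applies with $\K=\lc$. For
such {\pes}s essential image finiteness is necessary and sufficient for the full
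logic as well.

\subsection{Characteristic formulae}

A closed formula is \emph{characteristic} for $\E$ if the {\pes}s satisfying it
are exactly those hhp-bisimilar to $\E$. The construction below follows the
pattern of Scott sentences~\cite{Hod}.

\begin{corollary}[characteristic formulae]\label{co:char}
Let $\Lambda$ be finite. A {\pes} has a characteristic formula in $\loc$ iff it
is essentially image finite and its configurations have bounded size. In
particular, every finite {\pes} has one.
\end{corollary}

\begin{proof}
($\Leftarrow$) There are finitely many $\loc$-types in all. Let $\chi_p$ isolate
$p$, with $\chi_p=\true$ for $p\in S_\varepsilon$. For $p\in S_w$ let $\Delta_p$
be the conjunction of the following formulae:
\begin{itemize}
\item $\sel\sigma\chi_{p|\sigma}$ for each $\sigma$ admissible for $p$, and
  $\neg\sel\sigma\true$ for every other $\sigma$;
\item $\bigwedge_q\Diamond_a\chi_q\wedge\Box_a\bigvee_q\chi_q$ for each label
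  $a$, where $q$ ranges over the extensions of $p$ in $S_{wa}$.
\end{itemize}
Then $\E$ satisfies $\chi=\bigwedge_w\bigwedge_{p\in S_w}
\Box_w(\chi_p\to\Delta_p)$. Let $\F$ satisfy $\chi$. Relate a $w$-run $r$ of
$\E$ to a $w$-run $r'$ of $\F$ when $r'\models\chi_{\tp(r)}$. The empty runs are
related, and related runs both satisfy $\Delta_{\tp(r)}$. Its conjuncts give the
three clauses of Definition~\ref{de:runbis}.

($\Rightarrow$) Let $\chi$ be characteristic for $\E$. By Theorem~\ref{th:main},
$\E$ is essentially image finite. By~(\ref{eq:sem}) there is $h$ such that the
truth of $\chi$ depends only on the runs of length at most $h$. Suppose $\E$ has
a run $r$ of length $h$. Add an event above all events of $r$ and in conflict
with all others, and put an arbitrary {\pes} $\mathcal H$ above it. The result
satisfies $\chi$, so $\mathcal H$ is bisimilar to the residual of $\E$ after
some configuration. There are countably many residuals. But there are
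uncountably many pairwise non-bisimilar $\mathcal H$, for instance sums of
finite chains with prescribed sets of lengths. This is a contradiction. \qed
\end{proof}

\section{The limits of the characterisation}\label{se:limits}

We now show that the hypothesis of Theorem~\ref{th:core} cannot be dropped or,
for $\lc$, replaced by a Borel one. Let $\Lambda$ contain two labels $a,b$.

For a non-empty countable set $U\subseteq\{a,b\}^\omega$, let $\E_U$ have one
infinite chain $(u,1)<(u,2)<\cdots$ labelled by $u$ for each $u\in U$, with
different chains in conflict. Bisimilarity preserves infinite traces, so
$\E_U\hhp\E_{U'}$ iff $U=U'$. Let $B$ be the set of words in which both letters
occur infinitely often. Let $d(\varphi)$ be the nesting depth of execution
modalities in $\varphi$.

\begin{lemma}[sums of chains]\label{le:chains}
If $U,U'\subseteq B$ have the same prefixes of length $M$, then $\E_U$ and
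$\E_{U'}$ satisfy the same closed formulae $\varphi\in\lc$ with
$d(\varphi)\le M$.
\end{lemma}

\begin{proof}
A legal pair lies within one chain. Describe it by a triple $(u,m,\eta)$, where
the configuration consists of the first $m$ events of the chain $u$, and $\eta$
gives the positions of the free variables. Call $(u,m,\eta)$ in $\E_U$ and
$(u',m,\eta')$ in $\E_{U'}$ \emph{similar} if $u$ and $u'$ have the same first
$M$ letters and $\min(\eta(x),M+1)=\min(\eta'(x),M+1)$ for all $x$. We prove by
induction on $\varphi$ that similar triples agree on $\varphi$ whenever
$m+d(\varphi)\le M$.

The Boolean cases are clear. For $\ex z\psi$ we have $m+1\le M$, so
$\eta(z)=m+1$ iff $\eta'(z)=m+1$, and the inductive hypothesis applies after the
execution.

A binder with a concurrency requirement is false on both sides. Consider any
other binder and, by symmetry, a witness for it in $\E_U$. The witness can lie
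outside the chain $u$ only if $m=0$ and the formula is closed. In that case
replace $u$ by the chain of the witness, and $u'$ by a word of $U'$ with the
same first $M$ letters. So let the witness be $(u,i)$. If $i\le M$, choose
$(u',i)$. Otherwise choose an event of the chain $u'$ with the right label,
beyond $M$ and beyond all values of $\eta'$; it exists since $u'\in B$. In both
cases the event meets the requirements of the binder, and the resulting triples
are similar. \qed
\end{proof}

An \emph{accumulation point} of $U$ is an infinite word $u$ each of whose finite
prefixes is a prefix of a word in $U\setminus\{u\}$.

\begin{proposition}[determined sums of chains]\label{pr:chains}
Let $U\subseteq B$. Then $\E_U$ is $\lc$-determined iff $U$ has no accumulation
point in $B$.
\end{proposition}

\begin{proof}
If $u\in B$ is an accumulation point, then $U\cup\{u\}$ and $U\setminus\{u\}$
have the same finite prefixes as $U$, and one of them differs from $U$. By
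Lemma~\ref{le:chains}, $\E_U$ is not determined.

Suppose there is no such point, and let $\F\equiv_\lc\E_U$. Each of the
following facts about $\E_U$ is expressed by a set of closed formulae, so it
holds in $\F$. Only the labels $a,b$ occur. No two events are concurrent. Every
event has events with both labels strictly above it. For every label $c$ and all
distinct words $v,v'$ of equal length,
$\Box_c\neg(\Diamond_v\true\wedge\Diamond_{v'}\true)$ holds.

Hence $\F$ is a forest without leaves, and all runs starting with a given
minimal event $e$ spell prefixes of a single word $u_e\in B$. By the formulae
$\Diamond_w\true$, the words $u_e$ have the same set of finite prefixes as $U$.
Since $u_e$ is not an accumulation point, $u_e\in U$. Every $u\in U$ has a
prefix shared by no other word of $U$, so $u=u_e$ for some $e$. Relate the empty
runs, and relate each run of $\F$ starting with $e$ to the run of the same
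length in the chain $u_e$. This is a run bisimulation. \qed
\end{proof}

\begin{example}[the full logic determines more]
The only accumulation point of $U=\{a^nb(ab)^\omega\mid n\ge0\}$ is
$a^\omega\notin B$. Thus $\E_U$ is $\lc$-determined. It is not essentially image
finite, so it is not $\loc$-determined.
\end{example}

In the next statement we view the {\pes}s whose events are natural numbers as a
standard Borel space. We use the fact that the well-founded trees on $\mathbb N$
form a $\mathbf{\Pi}^1_1$-complete set~\cite{Kec}.

\begin{theorem}[limits]\label{th:limits}
\begin{enumerate}
\item There are $2^{\aleph_0}$ pairwise $\lc$-equivalent {\pes}s, no two of
  which are hhp-bisimilar.
\item There are $\mu\lc$-equivalent {\pes}s which are not hhp-bisimilar.
\item The set of $\lc$-determined {\pes}s is $\mathbf{\Pi}^1_1$-complete. In
  particular it is not Borel.
\end{enumerate}
\end{theorem}

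\begin{proof}
1. Take a countable $U\subseteq B$ having every finite word as a prefix, and
apply Lemma~\ref{le:chains} to the sets $U\cup\{u\}$ with $u\in B\setminus U$.

\smallskip
2. Fix $k$ variables. Let $\Gamma_k(\E)$ be the transition system whose states
are the pairs $(C,\eta)$, where $\eta$ is a partial assignment of these
variables such that $C$ and the range of $\eta$ together are consistent. Its
root is $(\emptyset,\emptyset)$. It has finitely many transition relations: one
for executing each variable, one for each binder over these variables with label
$a$ or $b$, and one for each way of renaming or dropping variables. The clauses
of the semantics translate a closed formula of $\mu\lc$ in these variables into
a formula of the modal $\mu$-calculus, and so of monadic second-order logic,
evaluated at the root.

The system $\Gamma_k(\E_U)$ is the disjoint union of the $\Gamma_k(\E_{\{u\}})$,
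$u\in U$, with their roots identified. Call $u$ and $u'$
\emph{$(k,q)$-equivalent} if their rooted systems satisfy the same monadic
sentences of quantifier rank $q$. If a bijection $U\to U'$ preserves
$(k,q)$-classes, then $\Gamma_k(\E_U)$ and $\Gamma_k(\E_{U'})$ agree on these
sentences too, since Duplicator can play the monadic Ehrenfeucht--Fra\"iss\'e
game separately in each pair of components.

As $k$ and $q$ vary there are countably many classes. Discard the countably many
words that belong to a countable class. Among the remaining words choose
disjoint countable sets $U,U'$, each meeting every uncountable class in an
infinite set. For every $(k,q)$ there is then a class preserving bijection
$U\to U'$. Hence $\E_U\equiv_{\mu\lc}\E_{U'}$, although $U\ne U'$.

\smallskip
3. By Theorem~\ref{th:core} and Proposition~\ref{pr:real}, $\E$ is
$\lc$-determined iff every run of every $\F\equiv_\lc\E$ has an isolated type.
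The type of a $w$-run $r$ of $\F$ is isolated iff $r$ satisfies some $\chi$ such
that all $w$-runs of $\E$ satisfying $\chi$ agree on all formulae. Satisfaction
of a formula is Borel, and all quantifiers except the one on $\F$ range over
countable sets. So the set is $\mathbf{\Pi}^1_1$.

For hardness, code a finite or infinite sequence $s=s_1s_2\dots$ of natural
numbers by $c(s)=a^{s_1+1}b\,a^{s_2+1}b\cdots$. For a non-empty tree $T$ on
$\mathbb N$ put
\[
  U_T=\{c(s)\,b\,(ab)^\omega\mid s\in T\}\subseteq B .
\]
For finite $s$, at most one word of $U_T$ starts with $c(s)b$. So an
accumulation point in $B$ has no such prefix, and is therefore $c(f)$ for an
infinite sequence $f$. Moreover $c(f)$ is an accumulation point iff all finite
prefixes of $f$ are in $T$. By Proposition~\ref{pr:chains}, $\E_{U_T}$ is
$\lc$-determined iff $T$ is well-founded. The map $T\mapsto\E_{U_T}$ is Borel.
\qed
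\end{proof}

\section{From logical equivalence to expressive completeness}\label{se:vb}

Theorem~\ref{th:main} says that local formulae separate inequivalent systems. A
stronger requirement is that they express all invariant first-order properties.
This fails, even for $\lc$, if first-order logic is given the causal order of a
{\pes}. Indeed, the invariant property that some $a$-event has an immediate
successor labelled $a$ separates the chain $(ab)^\omega$ from every chain
$(ab)^Ma(ab)^\omega$. By Lemma~\ref{le:chains} it is not expressible in $\lc$.

We prove that the requirement is met when first-order logic speaks about states
and transitions, as in van Benthem's theorem. In this section $\Lambda$ is
finite.

\begin{definition}[asynchronous transition system \cite{JNS}]
A \emph{system} $A$ consists of a set of states with an initial state, a set of
$\Lambda$-labelled events with an irreflexive symmetric \emph{independence}
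relation $I$, and a set of transitions $p\xrightarrow{t}p'$, where $p,p'$ are
states and $t$ is an event. The state $p'$ is determined by $p$ and $t$. If
$p\xrightarrow{t}\cdot\xrightarrow{t'}p''$ and $t\mathrel{I}t'$, then also
$p\xrightarrow{t'}\cdot\xrightarrow{t}p''$.
\end{definition}

We regard $A$ as a two-sorted first-order structure; its states need not be
reachable. A \emph{run} is a sequence $t_1\dots t_n$ of events executable from
the initial state. Its \emph{shape} consists of its word and of the least
partial order in which $i\preceq j$ whenever $i<j$ and $(t_i,t_j)\notin I$. If
$\sigma$ is admissible, swapping adjacent independent events shows that
$r_\sigma$ is a run, with the induced shape. So Definition~\ref{de:runbis}
applies to systems, where it defines hhp-bisimilarity, and~(\ref{eq:sem})
interprets $\loc$ on them.

We recall the result to be used. In a relational structure, a set is
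\emph{guarded} if it is a singleton or the set of entries of a tuple in some
relation. A \emph{guarded bisimulation} is a non-empty set of partial
isomorphisms between guarded sets of two structures, such that for each member
$f$ and each guarded set $X$ of the first structure some member with domain $X$
agrees with $f$ on their common domain, and symmetrically. \emph{Guarded
formulae} are built from atoms by Boolean connectives and quantifications
$\exists\vec z\,(\alpha\wedge\psi)$, where the atom $\alpha$ contains all free
variables of $\psi$.

\begin{lemma}[guarded fragment \cite{ANB,Otto}]\label{le:gf}
Over a finite relational signature, a first-order sentence invariant under
guarded bisimulation is equivalent to a guarded sentence. This remains true when
invariance and equivalence are both restricted to finite structures.
\end{lemma}

The reduction needs a bound on the length of runs. The argument for it is Otto's
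locality argument~\cite{OttoNote}, here with the events shared among all copies.

\begin{lemma}[bounded depth]\label{le:depth}
Let $\varphi$ be a first-order sentence of quantifier rank $q$, hhp-invariant on
all (resp.\ all finite) systems, and let $h=2^q$. For every (finite) system $A$
there is a (finite) system $A^-$ which agrees with $A$ on $\varphi$ and whose
runs are the runs of $A$ of length at most $h$, with the same shapes.
\end{lemma}

\begin{proof}
Let $A^+$ have the events, labels and independence relation of $A$. Its states
are the pairs $(p,i)$ with $0\le i\le h+1$, the counter $i$ starts at $0$, and
$(p,i)\xrightarrow{t}(p',\min(i+1,h+1))$ whenever $p\xrightarrow{t}p'$. Let
$A^-$ be its restriction to $i\le h$. Both are systems, $A^+$ has the runs of
$A$, and $A^-$ has the required runs. Their state graphs coincide within
undirected distance $h$ of the initial state.

Add to each of $A^+$ and $A^-$ another $q$ unreachable copies of both state
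graphs, over the same events. This changes no runs. So it suffices to show that
Duplicator wins the $q$-round Ehrenfeucht--Fra\"iss\'e game on the two results.

She answers an event by the same event. The chosen states are grouped into
clusters, the first of which consists of the initial state. Suppose that in
round $i$ Spoiler picks a state within distance $2^{q-i}$ of a cluster. Then the
state joins that cluster, and Duplicator picks the same state in the copy
holding that cluster on the other side. Any other state starts a new cluster,
and she picks the same state in an unused copy of the same kind.

By induction, after round $i$ distinct clusters are at distance greater than
$2^{q-i}$ on both sides, and the first cluster lies within distance
$2^q-2^{q-i}$ of the initial state. Hence her moves exist, and the final
position is a partial isomorphism. \qed
\end{proof}

\begin{theorem}[expressive completeness]\label{th:vb}
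A first-order sentence is hhp-invariant on all systems iff it is equivalent on
them to a closed formula of $\loc$. The same holds for finite systems. Every
closed formula of $\loc$ is equivalent to a first-order sentence.
\end{theorem}

\begin{proof}
By~(\ref{eq:sem}) and induction, local formulae are invariant and first-order
definable. Let $\varphi$ be invariant and let $h$ be as in Lemma~\ref{le:depth}.
All constructions below preserve finiteness, so we treat both cases together.
Consider the finite signature with an $n$-ary symbol $R_s$ for each shape $s$ of
length $n\in[h]$. We write $s|\sigma$ for the shape induced by an admissible
selection.

\smallskip\noindent
\emph{From structures to systems.}
Let $M$ be a structure for this signature. Consider pairs $(s,\vec m)$, where
$s$ is a shape of length at most $h$ and $\vec m$ is a tuple of as many distinct
elements. Call the pair \emph{valid} if $R_{s|\sigma}(\vec m_\sigma)$ holds for
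every non-empty admissible $\sigma$. Admissible selections of valid pairs are
valid. Each valid pair induces a labelled poset on the entries of $\vec m$.

Define a system $J(M)$ whose states are these posets, the empty one being
initial. Its events are the states with a greatest element, labelled as that
element. Put $P\xrightarrow{t}P'$ when $P$ is $P'$ without a maximal element and
$t$ is the down-set of that element in $P'$. Two events are independent when
neither is a downward closed labelled subposet of the other.

Clearly $P$ and $t$ determine $P'$. If two consecutive transitions have
independent events, the two added elements are incomparable and can be added in
the other order. So $J(M)$ is a system. Listing the added elements gives a
bijection from its runs to the valid pairs, which respects shapes and
selections. The states and events of $J(M)$ are represented by tuples of bounded
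length, and their equality and all relations are first-order definable in $M$.
Hence there is a first-order sentence $\varphi^J$ such that $M\models\varphi^J$
iff $J(M)\models\varphi$.

Given a guarded bisimulation between $M$ and $M'$, relate the valid pairs
$(s,\vec m)$ and $(s,f(\vec m))$ whenever a member $f$ is defined on $\vec m$.
Validity is quantifier-free, so $f$ preserves and reflects it. The relation is
closed under admissible selections. If $(s',\vec m m')$ is a valid extension,
its entries form a guarded set, so some member is defined on them and agrees
with $f$ on $\vec m$. The converse is symmetric. Thus $J(M)\hhp J(M')$, and
$\varphi^J$ is invariant under guarded bisimulation. By Lemma~\ref{le:gf} it is
equivalent to a guarded sentence $\gamma$.

\smallskip\noindent
\emph{From systems to structures.}
The systems with no non-empty run are all hhp-bisimilar and are defined by
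$\bigwedge_a\neg\Diamond_a\true$. They can be treated by a case distinction, so
let $A$ have a non-empty run.

The \emph{occurrence} at position $j$ of a run $r$ is the sequence $r_\sigma$,
where $\sigma$ lists $\{i\mid i\preceq j\}$ in increasing order, taken up to
swaps of adjacent independent events. The occurrences of a run are distinct,
their tuple determines the run, and admissible selections preserve them. An
occurrence determines its label and the set of occurrences below it in any run
that contains it.

Let $M_A$ consist of the occurrences in runs of length at most $h$, and let
$R_s$ hold of the tuples of occurrences of the runs of shape $s$. The valid
pairs of $M_A$ correspond exactly to the runs of $A$ of length at most $h$.
Therefore $J(M_A)\hhp A^-$, and Lemma~\ref{le:depth} gives
\[
 A\models\varphi\quad\mbox{iff}\quad J(M_A)\models\varphi
 \quad\mbox{iff}\quad M_A\models\gamma .
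\]

\smallskip\noindent
\emph{From guarded formulae to local formulae.}
Let $\psi$ be guarded, let $s$ be a shape with word $w$ of length $n\le h$, and
let $\rho:\fv(\psi)\to[n]$. We define $\psi^{s,\rho}\in\loc(n)$, independently
of $A$, so that a run $r$ of shape $s$ satisfies it iff $\psi$ holds in $M_A$
when each $y$ denotes the occurrence at position $\rho(y)$ of $r$.

The truth of an atom depends only on $s$ and $\rho$. Indeed, $y=y'$ holds iff
$\rho(y)=\rho(y')$, and $R_{s'}(\vec y)$ holds iff $\rho(\vec y)$ is an
admissible selection inducing the shape $s'$. Boolean connectives are translated
by themselves. Guards that are equalities can be eliminated, by substitution and
because every element of $M_A$ occurs in some relation.

It remains to treat $\psi=\exists\vec z\,(R_{s'}(\vec u)\wedge\psi_1)$. We may
assume that the variables in $\vec u$ are distinct, since otherwise $\psi$ is
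false. Let $\rho'$ send each of them to its position in $\vec u$. Let $\tau$
list the downward closure of $\rho(\fv(\psi))$ in increasing order. A run which
contains the occurrences denoted by $\fv(\psi)$ contains all occurrences of
$r_\tau$, as a downward closed set. It is therefore an admissible permutation of
an extension of $r_\tau$. So we can take
\[
 \psi^{s,\rho}=\bigvee_{v,\theta}\ \sel\tau\Diamond_v\,\sel\theta
   \big(\beta_{s'}\wedge\psi_1^{s',\rho'}\big).
\]
Here $\beta_{s'}$ is a local formula saying that the order is that of $s'$. The
finite disjunction ranges over the words $v$ and permutations $\theta$ such that
$(w_\tau v)_\theta$ is the word of $s'$ and, for every $y\in\fv(\psi)$, the
entry of $\theta$ at position $\rho'(y)$ is the position of $\rho(y)$ in $\tau$.

Translating $\gamma$ at the empty shape gives the required formula. \qed
\end{proof}

\section{Conclusions: related and future work}\label{se:concl}

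We have replaced the image finiteness of both structures in the theorem of
Baldan and Crafa by a necessary and sufficient condition on one of them, and we
have shown that the local fragment of their logic is expressively complete for
asynchronous transition systems.

That a logic which only binds events and checks their executability suffices on
image finite {\pes}s was shown in~\cite{BC2}. Our local fragment follows that
idea, and in addition confines each binder to one step. It is also close to the
event identifier logic of Phillips and Ulidowski~\cite{PU}, where $\Diamond_a$
is a forward step and $\sel\sigma$ is obtained by undoing events. Their
characteristic formulae for hhp-bisimilarity of finite structures depend on the
size of the structure used for comparison. The formula of
Corollary~\ref{co:char} has no such dependence. Characterisations through
backward ready multisets are studied in~\cite{BEM}.

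Zouari, van Glabbeek and Ziemia\'nski~\cite{ZGZ} obtain their logics by turning
the paths of a higher dimensional automaton into the states of a transition
system. A similar encoding of runs would give the sufficiency half of
Theorem~\ref{th:main}. It would not give necessity from~\cite{Kol}, because a
transition system with the right theory need not arise from an event structure.
Section~\ref{se:char} adapts instead the classical arguments behind the
Ryll-Nardzewski theorem, the uniqueness of atomic models and the omitting types
theorem (see~\cite{Hod}), the last in its Baire category form. The construction
in Proposition~\ref{pr:real} is related to the unravellings used for the guarded
fragment~\cite{ANB}.

Two questions are left open. We have not characterised the $\mu\lc$-determined
{\pes}s. They include the $\lc$-determined ones and, by Theorem~\ref{th:limits},
are not all {\pes}s. Also, Theorem~\ref{th:vb} concerns the systems
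of~\cite{JNS}, in which two independent events enabled at a state need not be
jointly executable. Our truncation uses this freedom, and we do not know whether
the theorem holds for the finite systems in which they always are.

\end{document}
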